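\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{1cm}

\begin{center}
{\Large\bf SUSY SU(6) GUT: Doublet-Triplet Splitting \\
from Gauge Symmetry Alone}
\end{center}

\begin{abstract}
The doublet-triplet splitting is obtained in a supersymmetric $SU(6)$ theory
in which no symmetry except $SU(6)$ acts on the Higgs sector. With the
superfields $189+6+\bar 6+1$, the most general renormalizable superpotential
has a vacuum in which one pair of doublets is massless and all other physical
Higgs states are superheavy. No relation among the couplings is needed. The
spectrum is found in closed form, and three families get masses from
renormalizable couplings. It is also proved that no such result can hold to all
orders. For any of the usual simple unified groups and any field content,
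neither a finite symmetry nor a gauged one without a Fayet-Iliopoulos term can
protect the doublets from all nonrenormalizable operators. This includes
$R$ symmetries and spontaneously broken symmetries.
\end{abstract}

\end{titlepage}

Supersymmetric (SUSY) Grand Unified Theories (GUT) explain why the three
couplings of $G_{321}\equiv SU(3)_C\times SU(2)_W\times U(1)_Y$ meet at
$M_G\sim 10^{16}$ GeV when they are run in the minimal supersymmetric standard
model (MSSM). Their oldest difficulty is the doublet-triplet (DT) splitting. The
Higgs doublets $h_{u,d}$ have to survive to the weak scale, although they are
unified with colour triplets of mass $\sim M_G$. The known ways to avoid a fine
tuning in four dimensions include the following.

(i) In the {\it missing partner} \cite{mp} and {\it missing VEV} \cite{dw}
mechanisms the GUT breaking gives mass to the triplets only. The direct mass
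term of the doublets must be forbidden by an additional symmetry.

(ii) In the {\it sliding singlet} mechanism \cite{ss} an $F$-term condition
cancels the doublet mass. An additional symmetry has to restrict the couplings
of the singlet and of the sextets.

(iii) In the {\it Goldstone boson} mechanism \cite{gift,bcr} the $SU(6)$ group
is broken by two sectors, $\Sigma(35)$ and $H(6)+\bar H(\bar 6)$, which do not
mix. The renormalizable term $\bar H\Sigma H$ is removed by a discrete or $U(1)$
symmetry.

(iv) In the {\it custodial symmetry} mechanism \cite{dvali,gkt,tav} a global
$SU(2)_{cus}$ relates the light doublets to those eaten in the $SU(6)$ breaking.

In ref.~\cite{tav} the last mechanism was realized with a single breaking scale
and with the most general renormalizable superpotential. That model needs the
global $SU(2)_{cus}$ and the Higgs multiplets
$175+2\times(84+\overline{84})$, or larger ones.

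Later work made several of these mechanisms stable to all orders in the inverse
Planck mass $1/M_P$, using an anomalous $U(1)_A$ with a Fayet-Iliopoulos (FI)
term \cite{dp,anom}. It is also known that an {\it unbroken} symmetry cannot
explain the splitting in a simple group. This was shown for ordinary symmetries
in \cite{witten} and for $R$ symmetries in \cite{frv,clrs}; see also
\cite{his}. These theorems do not cover the mechanisms above, in which the
protecting symmetry is spontaneously broken. For broken symmetries there are
negative results in particular models \cite{bcr,dns}.

Two questions are left. The first is whether any additional symmetry is needed
at the renormalizable level. Cross couplings were removed by a chiral Higgs
content in the extra-dimensional construction of \cite{chiral}, and accidental
zeros in large representations were suggested as a possible route in
\cite{acc}. To my knowledge, however, there is no four-dimensional example. The
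second question is which symmetries can work to all orders.

In this paper both questions are addressed. First, the conclusion of \cite{tav}
is reached with no custodial, discrete, $R$ or $U(1)$ symmetry in the Higgs
sector, whose Dynkin index is also reduced from 136 to 55. Second, it is proved
that protection to all orders requires either an FI term or a continuous global
symmetry with a nonzero would-be $D$-term. In particular, the gauge symmetry
alone can never provide it.

The model combines mechanism (iii) with an observation of \cite{gkt}: a
multiplet which is absent from $6\times\bar 6$ has no renormalizable coupling
to $\bar HH$. For the 175-plet used there, this leaves unwanted massless
triplets. With a different multiplet it leaves just the doublets.
\vspace{2mm}

Take the SUSY gauge $SU(6)$ theory with Higgs superfields $H(6)$,
$\bar H(\bar 6)$, a singlet $S$ and an irreducible multiplet $\Phi$, subject to
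two requirements:

\begin{itemize}
\item[a)] $\Phi$ contains a singlet of
$G_{421}\equiv SU(4)\times SU(2)_W\times U(1)$.
\item[b)] $\Phi$ does not occur in $6\times\bar 6=1+35$.
\end{itemize}

By a), the centre of $SU(6)$ acts trivially on $\Phi$. The smallest such
multiplets are 1, 35, 175 and 189 \cite{sla}, and 175 has no $G_{421}$ singlet
\cite{gkt}. The minimal choice is therefore 189. It is a tensor
$\Phi^{AB}_{CD}$, antisymmetric in each pair of indices, with
$\Phi^{AB}_{CB}=0$.

We shall regard $\Phi$ as a matrix in two ways. It acts on the 15-plet in the
obvious manner. It also acts on the adjoint, as
$(\tilde\Phi X)^A_C=\Phi^{AB}_{CD}X^D_B$, and
$\Tr\tilde\Phi^2=4\,\Tr\Phi^2$. In a cubic invariant, each $\Phi$ contracts its
upper indices either both with the same factor or one with each of the other
two. The cubic invariants are thus $\Tr\Phi^3$ and $\Tr\tilde\Phi^3$, and the
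most general renormalizable superpotential is
\begin{equation}
W=f(S)+\frac12(M_0+aS)\Tr\Phi^2+\frac{\lambda}{3}\Tr\Phi^3
+\frac{\lambda'}{12}\Tr\tilde\Phi^3+(M_H+hS)\bar HH ,
\label{W}
\end{equation}
where $f$ is a cubic polynomial. All mass parameters are taken to be of order
$M_G$. Define
\begin{equation}
M=M_0-\frac{aM_H}{h},\qquad r=\frac{2\lambda'}{\lambda},\qquad
V=-\frac{2M}{\lambda(13+r)},
\label{V}
\end{equation}
\begin{equation}
U^2=-\frac{1}{h}\left[f'(-M_H/h)+120\,aV^2\right].
\label{U}
\end{equation}

\noindent{\bf Theorem 1.} {\it Let $h$, $\lambda$, $M$ and $U$ be nonzero, and
let $r\neq 3,-1,-3,-5,-13$. Then (\ref{W}) has a supersymmetric vacuum which
breaks $SU(6)$ to $G_{321}$. The only massless physical chiral superfields in
it are one pair of doublets $h_u+h_d$.}
\vspace{2mm}

The assumptions are all inequalities, so nothing is tuned. We first find the
vacuum and then the masses.
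\vspace{2mm}

{\bf Vacuum}: Let the indices $1,2,3$ refer to colour and $\alpha=4,5$ to
$SU(2)_W$. The group $SU(4)$ acts on $i,j=1,2,3,6$. Under
$SU(4)\times SU(2)_W$,
\begin{align}
15&=E_1+E_2+E_3=(6,1)+(4,2)+(1,1),\nonumber\\
35&=P+Q+R+Z=(15,1)+[(4,2)+{\rm c.c.}]+(1,3)+(1,1).
\end{align}
From $15\times\overline{15}=1+35+189$ we get
\begin{equation}
189=(1,1)+(15,1)+(20',1)+(15,3)+[(4,2)+(20,2)+(6,1)+{\rm c.c.}] .
\label{189}
\end{equation}
The fragments in square brackets carry $U(1)$ charge, and no $G_{421}$ multiplet
occurs twice.

Call a tensor diagonal if
$\Phi^{AB}_{CD}=\varphi_{AB}(\delta^A_C\delta^B_D-\delta^A_D\delta^B_C)$, with
$\varphi$ symmetric and $\varphi_{AA}=0$. It belongs to 189 when
$\sum_B\varphi_{AB}=0$. The corresponding $\tilde\Phi$ multiplies an
off-diagonal element $X^A_B$ by $-\varphi_{AB}$, and it acts on the diagonal
elements of $X$ as the matrix $\varphi$.

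The singlet in (\ref{189}) is the diagonal tensor $\Phi_0$ with
\begin{equation}
\varphi_{ij}=2V\quad(i\ne j),\qquad \varphi_{i\alpha}=-3V,\qquad
\varphi_{45}=12V .
\label{vev}
\end{equation}
Its eigenvalues, in units of $V$, are
\begin{equation}
\Phi_0:\ (2,-3,12)\ {\rm on}\ (E_1,E_2,E_3),\qquad
\tilde\Phi_0:\ (-2,3,-12,18)\ {\rm on}\ (P,Q,R,Z).
\label{eig}
\end{equation}
Hence $\Tr\Phi_0^2=240V^2$, $\Tr\Phi_0^3=1560V^3$ and
$\Tr\tilde\Phi_0^3=960V^3$.

Put $\Phi=\Phi_0$ and $H=\bar H=(0,0,0,0,0,U)$. The conditions
$F_H=F_{\bar H}=0$ give $S=-M_H/h$. Since $H$ does not enter $F_\Phi$, the
latter is invariant under $G_{421}$ and has only a singlet component. This
component vanishes if
\begin{equation}
M+\left(\tfrac{13}{2}\lambda+\lambda'\right)V=0,
\label{F}
\end{equation}
which is (\ref{V}). The condition $F_S=0$ is (\ref{U}). The $D$-terms vanish
because $\Phi_0$ is a multiple of a Hermitian matrix and $|H|=|\bar H|$. The
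unbroken group is $G_{421}\cap SU(5)=G_{321}$.
\vspace{2mm}

{\bf Masses}: By Schur's lemma each fragment in (\ref{189}) has a single mass.
Let $\delta$ be any Hermitian fluctuation in the fragment (together with its
conjugate). Expanding (\ref{W}) to second order gives
\begin{equation}
m=M+V(\lambda p+\lambda'\tilde p),\qquad
p=\frac{2\,\Tr\Phi_0\delta^2}{V\,\Tr\delta^2},\qquad
\tilde p=\frac{2\,\Tr\tilde\Phi_0\tilde\delta^2}{V\,\Tr\tilde\delta^2}.
\label{mass}
\end{equation}
Thus a block of $\delta$ that connects two eigenspaces in (\ref{eig})
contributes the sum of the two eigenvalues to $p$, with a weight equal to its
share of the squared norm. The same rule gives $\tilde p$ from
$\tilde\delta$.

Three fragments fit into only one block of each matrix. The $(20',1)$ lies in
$E_1E_1$ and $PP$. The $(20,2)$ lies in $E_1E_2$ and $PQ$. The $(6,1)$ lies in
$E_1E_3$ and $QQ$. For two more fragments we use diagonal tensors, built from
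real vectors $t_i$ and $s_\alpha$ with $\sum t_i=\sum s_\alpha=0$.

For $(15,3)$ take $\varphi_{i\alpha}=t_is_\alpha$ and all other entries zero.
Then $\delta$ lies in $E_2E_2$, so $p=-6$. Half of the squared norm of
$\tilde\delta$ is on the off-diagonal elements, in $QQ$. The other half is on the
diagonal elements, in $PR$. So $\tilde p=(6-14)/2=-4$.

For $(15,1)$ take $\varphi_{ij}=t_i+t_j$, $\varphi_{i\alpha}=-t_i$ and
$\varphi_{45}=0$. We measure squared norms in units of $\sum t_i^2$. Then
$\delta$ has 2 in $E_1E_1$ and 2 in $E_2E_2$, so $p=-1$. On the off-diagonal
elements $\tilde\delta$ has 4 in $PP$ and 4 in $QQ$. On the diagonal elements it
has 8 in total. The matrix $\varphi$ maps the unit vector of $Z$ to
$\sqrt3\,t$ and annihilates that of $R$, so 6 of these 8 lie in $PZ$ and the
remaining 2 in $PP$. Therefore
$\tilde p=[6\cdot(-4)+4\cdot 6+6\cdot 16]/16=6$.

For the singlet, $p$ and $\tilde p$ follow from the traces given above. The
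$(4,2)$ is the Goldstone mode of $SU(6)\to G_{421}$ for all $\lambda$ and
$\lambda'$, so its values follow from (\ref{F}). With
$m_0=\frac52\lambda V$ the spectrum is
\begin{equation}
\begin{array}{l|c|c|c|c}
{\rm fragment}& p&\tilde p& m&(b_1,b_2,b_3)\\ \hline
(20',1)& 4&-4&-(1+r)\,m_0&(4/5,\,0,\,8)\\
(15,3)&-6&-4&-(5+r)\,m_0&(6/5,\,30,\,12)\\
(15,1)&-1&6&-(3-r)\,m_0&(2/5,\,0,\,4)\\
(20,2)+{\rm c.c.}&-1&1&-3\,m_0&(148/5,\,20,\,26)\\
(6,1)+{\rm c.c.}&14&6&(3+r)\,m_0&(82/5,\,0,\,2)\\
(1,1)&13&2&-M&(0,\,0,\,0)\\
(4,2)+{\rm c.c.}&13/2&1&0&(28/5,\,4,\,2)
\end{array}
\label{tab}
\end{equation}
The last column lists the contributions to the $G_{321}$ beta functions. As a
check, both $p$ and $\tilde p$ sum to zero over the 189 states. They must do so,
because there is no invariant linear in $\Phi$.

Only the singlet of $\Phi$ mixes with other fields. In the variables
$(S,V,\bar HH)$ the determinant of the singlet mass matrix is
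$-h^2\,\partial^2W/\partial V^2=240h^2M\neq0$. The $5+\bar5$ in $H+\bar H$ are
massless, since $M_H+hS=0$. So is the singlet of $H+\bar H$ which leaves
$\bar HH$ unchanged. In terms of $G_{321}$ the zero modes are
\begin{align}
\Phi:&\quad (3,2)_{-5/6}+(1,2)_{1/2}+{\rm c.c.},\nonumber\\
H,\bar H:&\quad \left[(3,1)_{-1/3}+(1,2)_{1/2}+{\rm c.c.}\right]+(1,1)_0 .
\end{align}
Of these 27 states, the 23 broken generators absorb everything except one pair
of doublets. This proves Theorem 1.

As in \cite{gift}, the doublets are pseudo-Goldstone modes of separate $SU(6)$
rotations of $\Phi$ and of $H,\bar H$. Here this symmetry of (\ref{W}) is a
consequence of the gauge group and the field content only. The
non-renormalization theorem keeps the doublets massless in perturbation theory
until SUSY is broken.

There is no intermediate scale, but the threshold corrections need attention.
In minimal $SU(5)$ the triplet mass is extracted from the combination
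$3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}$ \cite{hmy}. At one loop a
multiplet of mass $m$ enters this combination through $m^n$, where
$n=\frac5{12}(b_1+2b_3-3b_2)$, and a triplet pair has $n=1$. By (\ref{tab}),
the massive fragments of $\Phi$ act like a triplet pair of mass
\begin{equation}
M_{\rm eff}=3^9\,|m_0|\,
\frac{|1+r|^7\,|3+r|^{17/2}\,|3-r|^{7/2}}{|5+r|^{27}} .
\end{equation}
The ratio $M_{\rm eff}/|m_0|$ takes every positive value for $-5<r<-3$, and
again for $r<-5$. Coupling unification therefore selects a fairly narrow band of
$r$, whose position depends on the other thresholds. The doublets are massless
both inside and outside this band.
\vspace{2mm}

{\bf Fermion sector}: As in any SUSY GUT, matter parity is assumed. It acts
trivially on all fields in (\ref{W}). We generate the Yukawa couplings by heavy
particle exchange \cite{fn}, and use 20-plets for the up quarks as in
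\cite{bdsbh,tav}. Take the anomaly-free set of odd superfields
\begin{equation}
6\times 15+3\times\overline{15}+6\times\bar 6+4\times 20+6\times N,
\end{equation}
where the $N$ are singlets. Their most general renormalizable couplings are
\begin{align}
W_Y={}&\overline{15}\,(\mu+\kappa\Phi)\,15+\rho\;15\,\bar 6\,\bar H
+20\,(\mu'+\kappa'\Phi)\,20\nonumber\\
&+\eta\;15\;20\,H+\eta'\;\overline{15}\;20\,\bar H+\sigma\,\bar 6\,HN+M_NNN ,
\label{WY}
\end{align}
with the couplings to $S$ absorbed in the masses. All coefficients are flavour
matrices: $\mu$ and $\kappa$ are $3\times6$, while $\mu'$ and $\kappa'$ are
antisymmetric $4\times4$. The odd fields have no VEVs, so they do not affect
Theorem 1.

We show that, for generic couplings, exactly three families stay light and all
three Yukawa matrices have rank three. These are maximal rank conditions, so it
is enough to verify them at $\eta'=0$. Take $\rho$, $\sigma$, $\kappa'$ and the
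$6\times 6$ matrix $\binom{\mu}{\kappa}$ to be invertible. Up to a gauge
transformation, the light doublets are the components $\alpha=4,5$ of $H$ and
$\bar H$ at fixed $\Phi=\Phi_0$.

On the 20-plet, $\Phi_0$ has the eigenvalue
$\varphi_{AB}+\varphi_{BC}+\varphi_{CA}$. This equals $-4V$ on $(6,2)$ and $6V$
on $(4,1)+(\bar4,1)$. The mass matrices $\mu'_-=\mu'-4V\kappa'$ and
$\mu'_+=\mu'+6V\kappa'$ are generically invertible, and we integrate the
20-plets out. The result is bilinear in $15\wedge H$. Its $SU(6)$ symmetric part
vanishes because $H\wedge H=0$. What remains is the $(6,2)$ projection, with
coefficient $\mu_-'^{-1}-\mu_+'^{-1}$. It contains the up quark Yukawa coupling
and no mass term.

The 15-plets have the mass matrices
\begin{equation}
\mu_1=\mu+2V\kappa,\qquad \mu_2=\mu-3V\kappa,\qquad \mu_3=\mu+12V\kappa
\end{equation}
on $E_1$, $E_2$ and $E_3$. The block $E_1$ contains $u^c$ and a triplet, $E_2$
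contains $q$ and a doublet, and $E_3$ is $e^c$. The light $u^c$, $q$ and $e^c$
are thus the three-dimensional kernels of $\mu_1$, $\mu_2$ and $\mu_3$.

The six triplets of the 15-plets couple to the combination
$\mu_1^Tx+U\rho\,d$. Here $x$ denotes the three antitriplets in $\overline{15}$
and $d$ the six in $\bar6$. All triplets are massive, and the three light $d^c$
are the solutions $d=-\rho^{-1}\mu_1^Tx/U$. The light lepton doublets are
likewise given by $-\rho^{-1}\mu_2^Tx'/U$. The singlets in $\bar 6$ pair with
the $N$.

On the kernel of $\mu_2$ we have $\mu_1=5V\kappa$, and on that of $\mu_3$ we have
$\mu_2=-15V\kappa$. Up to numerical factors and wave function normalization,
the Yukawa couplings are therefore
\begin{equation}
\frac VU\,(x^T\kappa\,q)\,h_d+\frac VU\,(x'^T\kappa\,e^c)\,h_d
+U\,\big(q^T\eta\,\mu_-'^{-1}(V\kappa')\,\mu_+'^{-1}\eta^Tu^c\big)\,h_u .
\label{yuk}
\end{equation}
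Since $\binom{\mu}{\kappa}$ is invertible, $\kappa$ is injective on each kernel.
So the first two matrices have rank three. For the same reason the kernels of
$\mu_1$ and $\mu_2$ are complementary. The restrictions of $\eta$ to them are
then independent $3\times4$ matrices, and the third coupling is an arbitrary
$3\times3$ matrix. No small ratio of scales appears in (\ref{yuk}), so the top
coupling can be of order one.
\vspace{2mm}

{\bf Higher order operators}: Theorem 1, like the result of \cite{tav}, concerns
the renormalizable superpotential. In our model the operator
$\bar H\Phi^2H/M_P$ would give the doublets a mass $\sim M_G^2/M_P$. In the
model of \cite{tav}, with the $SU(2)_{cus}$ doublets $\Psi_m$ and $\bar\Psi^m$,
the same is done by
\begin{equation}
\frac1{M_P}\left[(\bar\Psi^1\Psi_1)(\bar\Psi^2\Psi_2)
-(\bar\Psi^1\Psi_2)(\bar\Psi^2\Psi_1)\right].
\end{equation}
The danger of such terms was noticed in \cite{gkt}. The authors of \cite{bcr}
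looked for $SU(6)$ representations that avoid nonrenormalizable mixing and found
none. We now prove that there are none, in a much more general setting.

Let $G$ be $SU(N)$, $Spin(N)$, $E_6$, $E_7$ or $E_8$, with the standard embedding
$G_{321}\subset SU(5)\subset G$. We only use the fact that, under $SU(5)$, the
adjoint of $G$ consists of one 24, singlets, and copies of 5, 10 and their
conjugates. Let $\cal F$ be any compact symmetry group commuting with $G$. It may
be finite or continuous, abelian or not, global or gauged.

The group $\Gamma=G\times{\cal F}$ acts unitarily on the finite-dimensional space
$\cal V$ of chiral superfields. A polynomial is {\it allowed} if
$W(\gamma\phi)=\chi(\gamma)W(\phi)$. Here $\chi$ is a fixed character of
$\cal F$, which is nontrivial for $R$ symmetries. Let ${\cal W}_d$ be the space of
allowed polynomials of degree at most $d$.

A point $u$ with $dW(u)=0$ is an {\it MSSM vacuum} if the connected part of its
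stabilizer in $G$ is $G_{321}$, and its massless physical superfields with
$G_{321}$ charges are exactly those of the MSSM. Any number of massless singlets
is admitted. We call $u$ {\it balanced} if
\begin{equation}
u^\dagger Tu=0\quad\mbox{for every generator $T$ of }\Gamma .
\label{bal}
\end{equation}
For gauged generators without FI terms, (\ref{bal}) is the $D$-flatness
condition. A finite $\cal F$ adds no condition. The vacua of Theorem 1 and of
\cite{tav} are both balanced.
\vspace{2mm}

\noindent{\bf Theorem 2.} {\it
(a) Let $u$ be a balanced MSSM vacuum of an allowed $W$. Then there is an allowed
$\delta W$ such that, for every $\epsilon\ne0$, the point $u$ is a vacuum of
$W+\epsilon\,\delta W$ in which $h_u$ is massive.

(b) For all sufficiently large $d$, the superpotentials in ${\cal W}_d$ that have
a balanced MSSM vacuum lie in a proper algebraic subset of ${\cal W}_d$.}
\vspace{2mm}

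Part (b) says that the couplings must be tuned even if the vacuum is free to
readjust. The proof has four steps. The second is the index argument of
\cite{witten,frv}, in the Weyl group form used in \cite{clrs}. The third and
fourth extend it to broken symmetries.

{\it 1. The unbroken group.} Let $\Gamma_u\subset\Gamma$ be the stabilizer of
$u$. Its elements normalize $G_{321}$ and preserve the light spectrum. An outer
automorphism of $G_{321}$ would map $q=(3,2)_{1/6}$ to a multiplet which is not
light. So, after multiplication by an element of $G_{321}$, each
$(g,f)\in\Gamma_u$ commutes with $G_{321}$.

Then $g$ centralizes the maximal torus $T_5$ of $SU(5)$. The centralizer of a
torus in $G$ is connected. Since 5 and 10 have no zero weight, its Lie algebra
is that of $T_5$ plus the generators which commute with $SU(5)$. Hence $g=tc$,
where $t\in T_5\subset G_{321}$ and $c$ commutes with $SU(5)$. We conclude that
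\begin{equation}
\Gamma_u=G_{321}\cdot K,\qquad K\ \mbox{commutes with}\ SU(5).
\end{equation}

{\it 2. An invariant mass term exists.} Let $\mathfrak g$ and
$\mathfrak g_{321}$ be the complexified Lie algebras. Apart from $G_{321}$
singlets, $\cal V$ is the sum of the eaten modes $\mathfrak g-\mathfrak g_{321}$,
the light modes $L$ and the massive modes $B$. The mass matrix gives
$B\cong\chi B^*$. Apart from singlets, we thus have the following identity of
$G_{321}\times K$ characters:
\begin{equation}
(1-\chi)\,\mathfrak g_{321}-L+\chi L^*
=(1-\chi)\,\mathfrak g-{\cal V}+\chi{\cal V}^* .
\label{index}
\end{equation}
The right side is a virtual character of $SU(5)\times K$. So on the left side,
nonzero weights related by the Weyl group of $SU(5)$ come with equal
$K$ characters.

Let $e_1,\dots,e_5$ be the weights of the 5-plet. No light chiral field has a
root as its weight. The gluon root $e_1-e_2$ therefore comes with $1-\chi$, while
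the broken root $e_1-e_4$ comes with 0. Hence $\chi=1$ on $\Gamma_u$.

Next compare the weights $e_1$ and $e_4$. Let $\ell$ be the $K$ representation
formed by the four light doublets with $Y=-1/2$. Then
\begin{equation}
(d^c)^*=\ell^*-h_u .
\end{equation}
So $\ell$ contains a doublet $\ell_0$ whose $K$ character is conjugate to that of
$h_u$. The quadratic form $h_u\ell_0$ is invariant under $\Gamma_u$. With matter
parity, $\ell_0=h_d$.

{\it 3. The mass term extends to an allowed operator.} We use the Kempf-Ness
theorem \cite{kn}. If (\ref{bal}) holds, the orbit $O$ of $u$ under the
complexified group $\Gamma_{\mathbb C}$ is closed, and the stabilizer of $u$ in
$\Gamma_{\mathbb C}$ is the complexification of $\Gamma_u$. Let $\cal N$ be the
orthogonal complement of the tangent space of $O$ at $u$. Let $I$ be the ideal
of polynomials vanishing on $O$.

Since $O$ is smooth and closed, $I^k/I^{k+1}$ is the space of regular sections of
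the $k$-th symmetric power of its conormal bundle. The fibre at $u$ consists of
the forms of degree $k$ on $\cal N$. Take a $\Gamma_u$ invariant form $w_k$, and
transport it along $O$ by $\Gamma_{\mathbb C}$ with the factor $\chi$. This is
well defined because $\chi=1$ on the stabilizer, and it gives a section which
transforms with $\chi$.

Choose a polynomial $w\in I^k$ that represents this section, and average it over
the compact group:
\begin{equation}
\delta W(\phi)=\int_\Gamma d\gamma\;\chi(\gamma)^{-1}\,w(\gamma\phi).
\end{equation}
The result is allowed, lies in $I^k$, and represents the same section. Thus
\begin{equation}
\delta W(u+n)=w_k(n)+O(n^{k+1}),\qquad n\in{\cal N}.
\label{jet}
\end{equation}
For $k=2$ and $w_2=h_u\ell_0$, the polynomial $\delta W$ has zero gradient at
$u$. It adds only the term $\epsilon\,h_u\ell_0$ to the mass matrix. This proves
(a).

{\it 4. Counting of parameters.} By Luna's slice theorem \cite{luna}, the closed
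orbits fall into finitely many strata, labelled by the conjugacy class of the
stabilizer. Each stratum is a variety whose dimension $s$ is the number of
$\Gamma_u$ singlets in $\cal N$. Fix a stratum that contains an MSSM vacuum of
some allowed $W$. By step 2, $\chi$ is trivial on its stabilizers.

Apply (\ref{jet}) successively for $k=0,1,2$. It shows that at each point of
these orbits, allowed polynomials reproduce every $\Gamma_u$ invariant Taylor
expansion on $\cal N$ through second order. The dimension of the space of such
expansions is constant on the stratum. The points at which degree $d$ suffices
therefore form a Zariski open subset. These subsets grow with $d$ and cover
everything, so by the Noetherian property one value of $d$ suffices at all
points. Take $d$ at least this large for every such stratum.

On a given orbit, the equation $dW=0$ now imposes at least $s$ independent
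linear conditions on $W\in{\cal W}_d$. A massless $h_u$ requires in addition that
certain minors of the doublet mass matrix vanish. If the orbit is an MSSM vacuum
of some $W\in{\cal W}_d$, then by (a) these minors do not vanish identically on
the solutions of the linear conditions. Hence the pairs formed by a
superpotential and an MSSM orbit of it make up a set of dimension at most
\begin{equation}
s+(\dim{\cal W}_d-s-1)=\dim{\cal W}_d-1 .
\end{equation}
Projecting to ${\cal W}_d$, and taking the union over the strata, proves (b).
\vspace{2mm}

The condition (\ref{bal}) cannot be dropped. In the model of \cite{dp}, $H$ and
$\bar H$ have $U(1)_A$ charges of the same sign, and their VEVs cancel the FI
term. That vacuum is not balanced, and its doublets are massless to all orders.
The assumption on $G$ cannot be dropped either, since $SU(5)\times SU(5)$ admits
an unbroken symmetry that distinguishes doublets from triplets \cite{witten}.
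Theorem 2 does not bound the degree of $\delta W$. A large enough discrete group
can still postpone it to a harmless order, as in \cite{bcr}.
\vspace{2mm}

In conclusion, the DT splitting in SUSY $SU(6)$ needs no custodial or other
additional symmetry at the renormalizable level. The 189-plet cannot couple to
$\bar HH$, and this is enough to leave one pair of doublets massless while all
other Higgs states get masses of order $M_G$. To all orders the situation is the
opposite. In a simple GUT of the usual kind, no choice of representations, finite
symmetries or gauge symmetries without FI terms can protect the doublets. This
explains why the known all-order models \cite{dp,anom} rely on an FI term.

The model has limitations. With the matter fields of (\ref{WY}), the one-loop
coefficient of the $SU(6)$ beta function is 70, against 133 for the smaller model
of \cite{tav}. For $\alpha_G\simeq1/24$ this moves the Landau pole from about
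$3M_G$ to about $9M_G$, which is still below $M_P$. The mechanism does not
suppress $d=5$ proton decay. A fit of the fermion masses, including those of the
neutrinos, has not been attempted.

\end{document}
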